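\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
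\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}

\title{\bf Isomonodromic deformations of meromorphic connections are determined by their phase spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the moduli spaces $M$ of meromorphic $G$-connections with fixed non-twisted formal types and generic exponents, for any simple simply connected group $G$, any genus and poles of any order. We impose one explicit inequality, which holds for every non-rigid Jimbo--Miwa--Ueno system. We prove that $M$ has no non-constant algebraic function and no non-zero algebraic vector field, and that all its infinitesimal deformations come from the exponents. It follows that the isomonodromy connection is the only algebraic Ehresmann connection on the family of these spaces. The phase spaces therefore determine the times, the equations, the Hamiltonians in any algebraic Darboux coordinates, and a tau function for each divisor. This extends Takano's characterization of the Painlev\'e equations to arbitrary rank and genus. We also compute $H^q(M,\Omega^p)$ for $p$ in an explicit range, and for all $p$ in the case of $\mathfrak{sl}_2(\CC)$ on the sphere.
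\end{abstract}

\tableofcontents

\section{Introduction}

The isomonodromy equations of Jimbo, Miwa and Ueno \cite{JMU} define a flat symplectic Ehresmann connection on a family of moduli spaces over a space of times \cite{Boalch01,Boalch14,InabaSaito}. To write them as a Hamiltonian system, one must choose a second connection, which says what it means to keep the coordinates constant while the times move. Different choices give different Hamiltonians. The isospectral choice leads to the spectral invariants of the Lax matrix \cite{BHH,Yamakawa}, while the apparent singularities lead to the Hamiltonians of \cite{MOA}. Marchal and Alameddine \cite{MA} compared the two for $\mathfrak{sl}_2(\CC)$ and found a time-dependent change of coordinates between them. They concluded by asking about higher rank and about the global properties of the connection defined by the apparent singularities. Behind these problems lies a basic question. Which Ehresmann connections exist globally, and how much of the Hamiltonian structure is intrinsic?

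\medskip

In dimension two the answer is classical. Okamoto \cite{Okamoto} constructed the spaces of initial conditions of the Painlev\'e equations. Takano and his collaborators \cite{ST,MMT,Matumiya} proved that the Painlev\'e system is the only algebraic Hamiltonian system which is holomorphic on these spaces. Sakai \cite{Sakai} and Saito, Takebe and Terajima \cite{STT} then recovered the equations from the geometry and the deformation theory of rational surfaces. The problem of finding the counterpart of this theory in higher dimension was raised, for instance, by Kimura \cite{Kimura}. Two strategies have given partial answers.

The first is to cover the phase space by explicit charts, as has been done for Garnier systems \cite{Kimura,Suzuki}, and to impose holomorphy in each chart, as has been done for some coupled Painlev\'e systems \cite{Sasano}. It treats one family at a time. The second is to compactify the phase space and compute its coherent cohomology from the boundary. In this way the cohomology of $\cO_M$ and of some tautological bundles was obtained for rank two connections on the sphere, by Arinkin and Lysenko for four simple poles \cite{AL,Arinkin}, by Arinkin and Fedorov for irregular poles of total order four \cite{AF}, and by Matsubara for five simple poles \cite{Matsubara1,Matsubara2}. The absence of non-constant functions is also known for one simple pole with central residue \cite{BR}, and its analogue without poles plays a role in \cite{GR}. To our knowledge, neither the uniqueness of the isomonodromy equations nor the cohomology of the tangent bundle was known for general rank and pole structure.

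\medskip

The purpose of this article is to obtain both. Let $M$ be the moduli space of meromorphic $G$-connections on a curve, with non-twisted formal types and generic exponents. Under a numerical condition $p_0>1$ (Definition \ref{DefRange}), we prove in Corollary \ref{CorO} and Theorem \ref{MainTheo} that
\begin{equation}\label{Intro}
H^q(M,\cO_M)=\begin{cases}\CC&q=0,\\0&q\neq0,\end{cases}\qquad
H^q(M,T_M)=\begin{cases}\{\text{variations of the exponents}\}&q=1,\\0&q\neq1.\end{cases}
\end{equation}
The condition holds for all non-rigid systems on the sphere with regular semisimple leading terms, which is the setting of \cite{JMU,BHH,MA}. It also holds for all non-twisted formal types in genus at least two. From \eqref{Intro} we deduce that \textbf{the isomonodromy connection is the only algebraic Ehresmann connection on the family of phase spaces}. No flatness or Hamiltonian property is assumed in this statement. The Hamiltonians and the tau functions are then characterized by holomorphy (Corollary \ref{CorHam} and Theorem \ref{TheoTau}). Finally, Theorem \ref{TheoHodge} gives the dimension of $H^q(M,\Omega^p)$ for all $p<p_0$, and Corollary \ref{CorSL2} gives it for all $p$ for the systems of \cite{MA}.

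\medskip

Our strategy uses neither charts nor a compactification. We compare the cohomology of $M$ with that of the space of connections on formal discs, which is homogeneous (Theorem \ref{TheoVanishing}). Several ingredients have known sources. The reduction to formal discs rests on Teleman's vanishing theorem \cite{Teleman98}, and a reduction of this kind was used by Frenkel and Teleman \cite{FT} for the cotangent stack of the moduli of bundles. The control of unstable bundles by weights comes from \cite{Teleman00,TW}, see also \cite{HL}. The error term is removed by letting an auxiliary divisor move in a large linear system, an argument inspired by the contractibility of the Ran space \cite{BD}. The computation of differential forms is modelled on the approach of \cite{GaitsgoryLurie} to the Atiyah--Bott formula \cite{AB}.

\section{Meromorphic connections, formal types and phase spaces}

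\subsection{Formal types and irregular times}

Let $G$ be a simple simply connected complex group of rank $\ell$, with Lie algebra $\fg$, maximal torus $T$, Cartan subalgebra $\ft$ and Weyl group $W$. We denote by $\alpha_j$, $\varpi_j$ and $\gamma_j$ ($1\le j\le\ell$) the simple roots, the fundamental weights and the fundamental coweights. We write $\vartheta$ for the highest root, $2\rho$ for the sum of the positive roots and $h^\vee$ for the dual Coxeter number.

Let $C$ be a smooth connected projective curve of genus $g$. Let $X_1,\dots,X_n$ be $n\geq1$ distinct points and $r_1,\dots,r_n$ positive integers. We set
\[
D=\sum_{s=1}^n r_sX_s,\qquad C^\circ=C\setminus\{X_1,\dots,X_n\},\qquad \kappa=2g-2+\deg D,
\]
and we assume $\kappa>0$.

\begin{definition}[Formal types]
A formal type at $X_s$ is a $\ft$-valued polar part, written in a local coordinate as
\[
a_s=\sum_{k=0}^{r_s-1}t_{s,k}\frac{dz}{z^{k+1}},\qquad t_{s,k}\in\ft .
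\]
The $t_{s,k}$ with $k\ge1$ are the irregular times and $t_{s,0}$ is the exponent. For a root $\alpha$, let $o_\alpha(a_s)$ be the order of the pole of $\alpha(a_s)$, equal to $0$ if $\alpha(a_s)=0$. Let $H_s\subset G$ be the common centralizer of the $t_{s,k}$, let $\fh_s$ be its Lie algebra, and let $\fz_s$ be the centre of $\fh_s$.
\end{definition}

Throughout the article \textbf{the exponents are assumed generic}, in the following sense.
\begin{itemize}
\item[(A1)] If $o_\alpha(a_s)=1$, then $\alpha(t_{s,0})\notin\ZZ$.
\item[(A2)] For all $j$ and all $w_1,\dots,w_n\in W$, we have $\sum_s\varpi_j(w_st_{s,0})\notin\ZZ$.
\end{itemize}

\begin{definition}[Range]\label{DefRange}
We set
\begin{equation}
\chi_j=(2g-2)\langle2\rho,\gamma_j\rangle+\sum_{s=1}^n\min_{w\in W}\sum_{\alpha>0}\langle\alpha,\gamma_j\rangle\,o_\alpha(wa_s),
\qquad p_0=\min_{1\le j\le\ell}\frac{\chi_j}{\langle\vartheta,\gamma_j\rangle}.
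\end{equation}
\end{definition}

\begin{remark}\label{RemRange}
The positive roots which are not orthogonal to $\vartheta$ add up to $(h^\vee-1)\vartheta$. Hence $\langle2\rho,\gamma_j\rangle\ge(h^\vee-1)\langle\vartheta,\gamma_j\rangle$, and we get the following bounds.
\begin{itemize}
\item If all the leading terms $t_{s,r_s-1}$ are regular, then $\chi_j=\kappa\langle2\rho,\gamma_j\rangle$ and $p_0\ge(h^\vee-1)\kappa$. For $\mathrm{SL}_d$ we have $p_0=(d-1)\kappa$. Thus $p_0>1$ except for $G=\mathrm{SL}_2$ and $\kappa=1$, that is, for the rigid case $\deg D=3$ on the sphere and for the torus with one simple pole.
\item If $g\ge2$, then $p_0\ge(h^\vee-1)(2g-2)>1$ for all formal types.
\end{itemize}
\end{remark}

\subsection{The phase space and its tangent bundle}

Let $\fP_s$ be the space of $\fg$-valued polar parts of order at most $r_s$ at $X_s$. The group $G_{r_s}:=G(\CC[z]/z^{r_s})$ acts on it by conjugation. The orbit $O_s$ of $a_s$ is closed (Lemma \ref{LemmaOrbit}) and has dimension $\sum_\alpha o_\alpha(a_s)$.

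\begin{definition}[Phase space]
The phase space $M$ is the moduli stack of pairs $(E,\nabla)$, where $E$ is a $G$-bundle on $C$ and $\nabla$ is a connection on $E$ with poles bounded by $D$ and with polar part in $O_s$ at each $X_s$.
\end{definition}

All bundles $E$ are allowed. On the sphere, the usual space of rational Lax matrices modulo conjugation is the open subset where $E$ is trivial. We shall need two standard facts, whose proofs are recalled in Appendix \ref{AppBasic}.

\begin{lemma}[Formal normal form]\label{LemmaNormal}
Let $K=G(\CC[[z]])$. The gauge action on $d-a_s$ identifies $K/H_s$ with the scheme of connections $d-A$ on the formal disc whose polar part lies in $O_s$.
\end{lemma}

Thus the formal trivializations in which $\nabla=d-a_s$ form an $H_s$-torsor over $M$, which is a reduction of $E|_{X_s}$. Let $\fg_E$ be the adjoint bundle on $M\times C$. Let $\cV\subset\fg_E(*D)$ be the subsheaf of sections which lie, in these trivializations, in
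\begin{equation}\label{DefV}
\fh_s[[z]]\oplus\fh_s^\perp((z)).
\end{equation}
It is an increasing union of vector bundles and is preserved by $\nabla$. We write $\DR(\cV)=[\cV\to\cV\otimes\Omega^1_C]$, placed in degrees $0$ and $1$.

\begin{proposition}\label{PropSmooth}
The stack $M$ is a smooth Deligne--Mumford stack of finite type and of pure dimension $(2g-2)\dim G+\sum_s\dim O_s$. We have $R\mathrm{pr}_{M*}\DR(\cV)=T_M[-1]$, and the cup product gives a skew isomorphism $T_M\cong\Omega^1_M$.
\end{proposition}

\begin{remark}[Conventions]\label{RemConv}
All sheaves and cohomology groups are algebraic. For $G=\mathrm{SL}_d$ the only automorphisms are central, and $\cO$, $T$ and $\Omega^p$ have the same cohomology on $M$ as on its smooth coarse moduli space.

On the stacks of finite type used below, quasi-coherent cohomology has finite cohomological dimension and commutes with filtered colimits and derived base change \cite{DG}. A quasi-coherent complex on a variety is zero if its derived fibres at all geometric points, closed or not, are zero. The algebraic closures of the residue fields are abstractly isomorphic to $\CC$, and our assumptions are invariant under field extensions and isomorphisms. Hence our results over $\CC$ apply to all these fibres.
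\end{remark}

\subsection{Isomonodromic deformations}\label{SecIso}

A deformation of $(C,X_s,a_s)$ over $\CC[\epsilon]/\epsilon^2$ is called admissible if the pole orders $o_\alpha(a_s)$ do not increase. It changes each exponent by $\epsilon\,\delta t_{s,0}$ with $\delta t_{s,0}\in\fz_s$. A \emph{family of times} is an algebraic family of data $(C,X_s,a_s)$ over a smooth connected variety $B$, with constant pole orders $o_\alpha(a_s)$ and constant exponents. The proofs of Appendix \ref{AppBasic} apply over these bases. We thus obtain a smooth deformation $M_\epsilon$ of $M$ in the first case, and a smooth family $\pi:\cM\to B$ in the second.

\begin{proposition}\label{PropReglue}
As a deformation of $M$, the stack $M_\epsilon$ is isomorphic to the one obtained by fixing the curve, the poles and the irregular times, and changing only the exponents by $\epsilon\,\delta t_{s,0}$.
\end{proposition}

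\begin{proof}
Since $C^\circ$ is affine, its deformation is trivial, and we choose a trivialization. It identifies the deformed punctured discs with the constant ones. The normal form at $X_s$ becomes $d-a_s-\epsilon b_s$, where $b_s\in\fz_s((z))dz$ has residue $\delta t_{s,0}$. Write $b_s=df_s+\delta t_{s,0}\,dz/z$ with $f_s\in\fz_s((z))$. The gauge transformation $1+\epsilon f_s$ commutes with $H_s$ and maps $d-a_s-\epsilon\,\delta t_{s,0}\,dz/z$ to $d-a_s-\epsilon b_s$. We keep $(E,\nabla)$ unchanged on $C^\circ$ and reglue it to the formal discs by these transformations, in the trivializations of Lemma \ref{LemmaNormal}. This operation is invertible and is the identity modulo $\epsilon$.
\end{proof}

When all the $\delta t_{s,0}$ vanish, the proposition gives a trivialization of $M_\epsilon$. This is the infinitesimal isomonodromic deformation (compare \cite{Fedorov}). For a Lax matrix $L(\lambda)$ on the sphere it is the equation $\delta L=\partial_\lambda A-[L,A]$ of \cite{JMU}, where the singular part of $A$ at $X_s$ is that of $f_s$ conjugated by the formal normalizing gauge. The same construction, applied to the vector fields of $B$, shows that the isomonodromy connection on $\cM\to B$ is algebraic.

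\section{Cohomology of the tautological bundles}

Let $S\subset C$ be a finite set containing the poles. Set $H_x=H_s$ if $x=X_s$ and $H_x=G$ if $x\in C^\circ$, and let $H_S=\prod_{x\in S}H_x$. A finite-dimensional representation $V$ of $G^S$ defines a vector bundle $V_E$ on $M$, associated with the fibres of $E$ at $S$. Since these fibres are reduced to $H_S$, every vector of $V^{H_S}$ defines a section of $V_E$. We measure the size of $V$ by
\[
|V|_j=\max\Big\{\sum_{x\in S}\langle\nu_x,\gamma_j\rangle\ :\ (\nu_x)_{x\in S}\text{ is a weight of }V\Big\}.
\]

\begin{theorem}[Vanishing theorem]\label{TheoVanishing}
Assume that $|V|_j<\chi_j$ for all $j$. Then the map $V^{H_S}\to H^0(M,V_E)$ is an isomorphism, and $H^q(M,V_E)=0$ for all $q>0$.
\end{theorem}

\begin{proof}
See Appendix \ref{AppVanishing}. We resolve $\cO_M$ by a Koszul complex on the stack of $G$-bundles. Its term of degree zero is the algebra of functions of the formal connections at $S$, and contributes $V^{H_S}$. The other terms contribute nothing, as one sees by adding a moving divisor to $S$. The inequality on $V$ ensures that very unstable bundles do not interfere.
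\end{proof}

\begin{corollary}\label{CorO}
If $p_0>0$, then $R\Gamma(M,\cO_M)=\CC$. In particular $M$ is non-empty and connected. For a family of times we have $R\pi_*\cO_{\cM}=\cO_B$.
\end{corollary}

\begin{proof}
Take $V=\CC$. The last assertion is checked on geometric fibres.
\end{proof}

\begin{remark}
Take $G=\mathrm{SL}_2$, $g=0$ and $\deg D=4$, and place the standard representation at two distinct points $x,y\in C^\circ$. The theorem gives the orthogonality relation $R\Gamma(M,E_x\otimes E_y)=0$ of \cite{Arinkin,AF}.
\end{remark}

\section{Characterization of the isomonodromic deformations}

\subsection{Times and equations}

\begin{theorem}[The phase spaces determine the isomonodromy equations]\label{MainTheo}
Assume $p_0>1$.
\begin{enumerate}
\item We have $H^q(M,T_M)=0$ for $q\ne1$, and $H^1(M,T_M)\cong\bigoplus_{s=1}^n\fz_s$.
\item Under this isomorphism, the Kodaira--Spencer class of an admissible deformation is $(\delta t_{s,0})_{1\le s\le n}$. In particular $M_\epsilon$ is trivial if and only if the exponents are fixed.
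\item Let $\pi:\cM\to B$ be a family of times and $b\in B$. Every vector of $T_bB$ has exactly one lift to an algebraic section of $T_{\cM}|_{\pi^{-1}(b)}$, namely the isomonodromic one. Hence the isomonodromy connection is the only algebraic Ehresmann connection on $\cM\to B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(\fh_s)_M$ be the bundle associated with the $H_s$-torsor at $X_s$. By \eqref{DefV}, the quotient $\fg_E(*D)/\cV$ is the sum of the sheaves $(\fh_s)_M\otimes\CC((z))/\CC[[z]]$. The de Rham complex of $\CC((z))/\CC[[z]]$ has cohomology $\CC$ in degree one, given by the residue, and none in degree zero. Proposition \ref{PropSmooth} therefore gives two exact sequences of sheaves on $M$:
\begin{gather}
0\to\Gamma(C^\circ,\fg_E)\xrightarrow{\ \nabla\ }\Gamma(C^\circ,\fg_E\otimes\Omega^1_C)\to\mathcal H\to0,\label{Seq1}\\
0\to T_M\to\mathcal H\xrightarrow{\ \Res\ }\bigoplus_{s=1}^n(\fh_s)_M\to0.\label{Seq2}
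\end{gather}
The adjoint representation at one point has $|V|_j=\langle\vartheta,\gamma_j\rangle<\chi_j$. Since $\fg^G=0$, Theorem \ref{TheoVanishing} gives $R\Gamma(M,\fg_E|_y)=0$ for every geometric point $y$ of $C^\circ$. So the derived direct image of $\fg_E$ on $C^\circ$ is zero, and \eqref{Seq1} gives $R\Gamma(M,\mathcal H)=0$.

At the pole $X_s$, the $H_s$-module $\fh_s$ is a direct summand of $\fg$. The same theorem gives $R\Gamma(M,(\fh_s)_M)=\fh_s^{H_s}=\fz_s$. The long exact sequence of \eqref{Seq2} now proves the first point, the isomorphism being the connecting map.

For the second point, Proposition \ref{PropReglue} allows us to assume that only the exponents vary. Locally on $M$, choose a lift of the universal connection to a family in $M_\epsilon$. Its restriction to $C^\circ$ is a first-order deformation of $(E,\nabla)|_{C^\circ}$. It thus defines a local section of $\mathcal H$, whose residues are the $\delta t_{s,0}$. The differences between these local lifts form the Kodaira--Spencer cocycle. This is also the definition of the connecting map of \eqref{Seq2}.

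For the third point, Section \ref{SecIso} provides one lift, and two lifts differ by an element of $H^0(M,T_M)=0$.
\end{proof}

\begin{remark}
The curvature of an algebraic Ehresmann connection takes values in the algebraic vector fields of the fibres. So the flatness of the isomonodromy connection also follows from $H^0(M,T_M)=0$.
\end{remark}

\subsection{Hamiltonians and B\"acklund transformations}

By an algebraic Darboux chart we mean a connected variety, \'etale over $\cM$, with \'etale coordinates $(\mathbf q,\mathbf p,\mathbf t)$. Here the $t_k$ are coordinates on $B$ and $(\mathbf q,\mathbf p)$ are Darboux coordinates on the fibres. The apparent singularities and their duals form such a chart.

\begin{corollary}[Characterization by holomorphy]\label{CorHam}
Let $\cM\to B$ be a family of times with $p_0>1$.
\begin{enumerate}
\item Let $\mathrm{Ham}_k$ be algebraic functions on an algebraic Darboux chart. Assume that the vector fields
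\[
\frac{\partial}{\partial t_k}+\sum_i\Big(\frac{\partial\,\mathrm{Ham}_k}{\partial p_i}\frac{\partial}{\partial q_i}-\frac{\partial\,\mathrm{Ham}_k}{\partial q_i}\frac{\partial}{\partial p_i}\Big)
\]
come from rational vector fields on $\cM$ which have no pole along any divisor dominating $B$. Then they are the isomonodromy equations. This condition determines each $\mathrm{Ham}_k$ up to a function of the times.
\item Let $\cM'\to B'$ be another family of times, for any group and any curve. Every algebraic isomorphism $\cM\to\cM'$ which covers an isomorphism $B\to B'$ maps isomonodromic solutions to isomonodromic solutions.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, after shrinking $B$, the vector fields are regular in codimension one. They are then regular because $\cM$ is smooth, and Theorem \ref{MainTheo} applies. They determine the derivatives of $\mathrm{Ham}_k$ along the fibres. In the second case, the pull-back of the isomonodromy connection of $\cM'$ is an algebraic Ehresmann connection on $\cM$.
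\end{proof}

\begin{remark}
This describes the behaviour, on the full phase space, of the auxiliary connections compared in \cite{MA}. The isospectral connection and the connection $(\mathbf q,\mathbf p)=\text{constant}$ are rational connections on $\cM$. Whenever their Hamiltonians are not constant on the fibres, they must have a pole along a divisor dominating $B$. So they are not regular on $\cM$, let alone complete. The same holds for any other choice of rational coordinates, in any rank.
\end{remark}

\subsection{Tau functions}

Let $d_{\mathrm{iso}}:\pi^*\Omega^i_B\to\pi^*\Omega_B^{i+1}$ be the exterior derivative along the isomonodromy connection. It satisfies $d_{\mathrm{iso}}^2=0$ by flatness.

\begin{theorem}[Tau function of a divisor]\label{TheoTau}
Let $\cM\to B$ be a family of times with $p_0>1$ and $B$ affine, and let $\Theta$ be an effective divisor on $\cM$. There is a rational section $\omega_\Theta$ of $\pi^*\Omega^1_B$ such that $\omega_\Theta-d_{\mathrm{iso}}f/f$ is regular for every local equation $f$ of $\Theta$. It is unique up to a one-form on $B$, and $d_{\mathrm{iso}}\omega_\Theta=\pi^*\beta$ for a closed two-form $\beta$ on $B$.

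Suppose that $\beta=d\eta$ with $\eta$ holomorphic on a simply connected open subset of $B$. Along any isomonodromic solution over this subset which is not contained in $\Theta$, the function $\tau=\exp\int(\omega_\Theta-\eta)$ is holomorphic, and its divisor is the pull-back of $\Theta$.
\end{theorem}

\begin{proof}
Let $f_a$ be local equations of $\Theta$. The forms $d_{\mathrm{iso}}\log(f_a/f_b)$ are a cocycle with values in $\pi^*\Omega_B^1$. By Corollary \ref{CorO}, we have $H^1(\cM,\pi^*\Omega^1_B)=0$ and $H^0(\cM,\pi^*\Omega^i_B)=H^0(B,\Omega_B^i)$. This gives existence and uniqueness. The form $d_{\mathrm{iso}}\omega_\Theta=d_{\mathrm{iso}}(\omega_\Theta-d_{\mathrm{iso}}f_a/f_a)$ is regular on $\cM$, so it comes from $B$. It is closed because $d_{\mathrm{iso}}^2=0$. Along a solution, $\omega_\Theta-\eta$ is closed and differs from $d\log f_a$ by a holomorphic form, which proves the last assertion.
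\end{proof}

\begin{remark}
On the sphere, let $\Theta$ be the divisor of non-trivial bundles. The last property is the one established by Malgrange and Palmer \cite{Malgrange,Palmer} for the Jimbo--Miwa--Ueno form, whose coefficients are the spectral invariants of \cite{BHH}. Theorem \ref{TheoTau} shows that prescribing the poles suffices to define such a form, for all groups and genera.
\end{remark}

\section{Differential forms on the phase space}

\subsection{Hodge numbers in the range $p<p_0$}

Let $d_1,\dots,d_\ell$ be the degrees of the basic invariant polynomials of $\fg$, and let $d_{s,1},\dots,d_{s,\ell}$ be those of $\fh_s$. If $H_s=T$, then all the $d_{s,j}$ are equal to $1$. We write $h^{p,q}=\dim H^q(M,\Omega^p_M)$. Since $M$ is not proper in general, even the finiteness of these numbers requires a proof.

\begin{theorem}[Hodge numbers]\label{TheoHodge}
For every $p<p_0$ and every $q$, the number $h^{p,q}$ is finite. It is the coefficient of $x^py^{p-q}$ in the power series
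\begin{equation}\label{Series}
\prod_{j=1}^{\ell}\left[\frac{(1+x^{d_j}y)^{2g}}{(1-x^{d_j})(1-x^{d_j}y^2)}\prod_{s=1}^n\frac{1-x^{d_j}}{1-x^{d_{s,j}}}\right].
\end{equation}
\end{theorem}

\begin{proof}
See Appendix \ref{AppHodge}. We express the cohomology of $\Omega^p_M$ as the de Rham cohomology of a complex of $\mathcal D$-modules on $C^p$, whose fibres are given by Theorem \ref{TheoVanishing}.
\end{proof}

In particular, if $p_0>2$, the symplectic form is the only algebraic two-form on $M$ up to a scalar. It is therefore also determined by the phase space.

\subsection{The $\mathfrak{sl}_2(\CC)$ case on the sphere}

\begin{corollary}\label{CorSL2}
Let $G=\mathrm{SL}_2$ and $C=\mathbb P^1$, with $n$ poles of arbitrary orders and non-zero leading terms. Set $N=\deg D-3$, so that $\dim M=2N$, and let $c_q=\binom nq+\binom n{q-2}+\binom{n}{q-4}+\cdots$. Then for all $p$ and $q$,
\[
h^{p,q}=\begin{cases}c_q&\text{if } q\le p\le 2N-q\text{ and }p\equiv q\pmod 2,\\0&\text{otherwise.}\end{cases}
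\]
The Hodge to de Rham spectral sequence of $M$ degenerates at its first page, and the non-zero Betti numbers of $M$ are $b_{2i}=c_0+\dots+c_i$ for $0\le i\le N$.
\end{corollary}

\begin{proof}
Here $p_0=N+1$, and \eqref{Series} equals $(1+x)^n/((1-x^2)(1-x^2y^2))$. This gives the result for $p\le N$. The symplectic form identifies $\Omega^p_M$ with $\Omega_M^{2N-p}$, which gives the other cases. All non-zero groups have even total degree, so the spectral sequence degenerates.
\end{proof}

\begin{remark}
For the second member of the Painlev\'e $2$ hierarchy studied in \cite{MA}, we have $n=1$ and $N=2$. The non-zero Hodge numbers are $h^{0,0}=h^{2,0}=h^{4,0}=h^{1,1}=h^{3,1}=h^{2,2}=1$.

The corollary also shows that the bound $p<p_0$ cannot be relaxed in general. For $p=q=N+1$, the series \eqref{Series} gives $c_{N+1}>0$, whereas $h^{p,q}=0$.
\end{remark}

\section{Conclusion and outlooks}

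We have shown that, when $p_0>1$, the structures attached to an isomonodromic system can be recovered from the algebraic geometry of its phase spaces. The exponents are the infinitesimal moduli of $M$. The times are the admissible directions in which $M$ does not deform. The equations are the unique way of following these directions. Hamiltonians depend on a chart, but in a given chart they are fixed by the absence of poles. The following questions are not settled here.

\begin{itemize}
\item We have not treated twisted formal types or non-generic exponents. The comparison result of Proposition \ref{PropLocGlob} does not involve the formal types, so it remains available in these cases.
\item The inequality $p_0>1$ fails for $\mathrm{SL}_2$ on the torus with one simple pole, and for some systems of genus zero or one with non-regular leading terms. We expect the uniqueness of the isomonodromy connection to hold for them too.
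\item Corollary \ref{CorSL2} suggests that the groups $H^q(M,\Omega^p)$ are always finite-dimensional and that the Hodge to de Rham spectral sequence always degenerates. It would be interesting to compare the resulting filtration with the weight filtration of the wild character variety.
\end{itemize}

\appendix

\section{Proof of Lemma \ref{LemmaNormal} and Proposition \ref{PropSmooth}}\label{AppBasic}

We drop the index $s$ in local computations. Let $R$ be a $\CC$-algebra and $\alpha$ a root with $o_\alpha>0$. By looking at leading terms, and using (A1) if $o_\alpha=1$, we see that
\begin{equation}\label{Bij}
d-\alpha(a):\ z^iR[[z]]\longrightarrow z^{i-o_\alpha}R[[z]]dz\quad\text{is bijective for every }i\in\ZZ.
\end{equation}

\subsection{The normal form}

The orbit map $G_r\to O$ is smooth and surjective. So, \'etale locally on $R$, a connection with polar part in $O$ is gauge equivalent to $d-a-A'$ with $A'\in\fg\otimes R[[z]]dz$. Let $\fl_k$ be the centralizer of $t_k,\dots,t_{r-1}$, with $\fl_r=\fg$.

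Suppose that $A'$ takes values in $\fl_{k+1}$, with $k\ge1$. The operator $\ad t_k$ is invertible on $\fl_{k+1}\cap\fl_k^\perp$. We can thus remove the component of $A'$ of order $z^i$ in this space by a transformation $\exp(z^{i+k+1}u)$, successively for $i=0,1,\dots$ By descending induction on $k$ we may assume that $A'$ takes values in $\fl_1$. On $\fl_1$ the operators $i+1-\ad t_0$ are invertible for $i\geq0$ by (A1). Transformations $\exp(z^{i+1}u)$ then remove $A'$ entirely.

An automorphism of $d-a$ fixes the polar part, so its value at $z=0$ lies in $H$. After dividing by this value, it is of the form $\exp u$ with $u\in z\fg\otimes R[[z]]$ horizontal. The $\fh$-component of $u$ is constant, hence zero, and the other components vanish by \eqref{Bij}. So the stabilizer is $H$ over every $R$, which proves the lemma. For $a=0$, the lemma says that the regular connections on the disc form the scheme $K/G$.

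\subsection{Irreducibility and boundedness}

No point of $M$ preserves a reduction to a proper parabolic subgroup. Indeed, such a reduction would give, for some $j$, an invariant line subbundle in the bundle associated with the fundamental representation of weight $\varpi_j$. In the normal form at $X_s$, this line is spanned by a vector $v(z)$ such that $v(0)$ is conjugate to a highest weight vector. By the Bruhat decomposition, $v(0)$ has a non-zero component of some weight $w_s^{-1}\varpi_j$. Looking at this component, we find that the induced connection on the line is $d-\varpi_j(w_sa_s)$ up to regular terms. The sum of its residues is an integer, which contradicts (A2).

The centralizer of a non-zero element of $\fg$ is contained in a proper parabolic subgroup, and parabolic reductions extend from $C^\circ$ to $C$. Hence $\fg_E$ has no non-zero horizontal section on $C^\circ$.

Let $\lambda$ be the Harder--Narasimhan coweight of $E$, and suppose that $\langle\alpha_j,\lambda\rangle>\kappa$ for some $j$. Let $\mathfrak p_j$ be the corresponding maximal parabolic subalgebra. All the slopes of $(\fg/\mathfrak p_j)_E\otimes\Omega^1_C(D)$ are negative, so the second fundamental form of the reduction vanishes. The reduction is then preserved by $\nabla$, which is impossible. Therefore
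\begin{equation}\label{Bounded}
\langle\alpha_j,\lambda\rangle\le\kappa\quad\text{for all }j,
\end{equation}
and $M$ is of finite type.

\subsection{The tangent complex}

The deformations of $(E,\nabla)$ are governed by the complex $[\fg_E\to\mathcal E^1]$. Here $\mathcal E^1\subset\fg_E\otimes\Omega^1_C(D)$ consists of the forms whose polar parts are tangent to the orbits. Locally,
\[
\mathcal E^1=\Big(\fh[[z]]\oplus\bigoplus_{o_\alpha>0}z^{-o_\alpha}\fg_\alpha[[z]]\Big)dz.
\]
The Serre dual complex is $[\mathcal E^0\to\fg_E\otimes\Omega_C^1]$, where locally $\mathcal E^0=\fh[[z]]\oplus\bigoplus_{o_\alpha>0} z^{o_\alpha}\fg_\alpha[[z]]$. By \eqref{Bij}, the inclusions of both complexes in $\DR(\cV)$ are quasi-isomorphisms. Their $H^0$ vanishes because there are no horizontal sections, so their $H^2$ vanishes by duality. Hence $M$ is smooth with finite automorphism groups, and the cup product on $T_M=H^1$ is perfect. The dimension follows from the Riemann--Roch theorem.

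\section{Proof of Theorem \ref{TheoVanishing}}\label{AppVanishing}

Let $\cB$ be the stack of $G$-bundles on $C$. Let $K_S=\prod_{x\in S}G(\CC[[z_x]])$, and let $\widehat\cB_S\to\cB$ be the $K_S$-torsor of formal trivializations at $S$. A rational $K_S$-module $N$ defines a flat quasi-coherent sheaf $N_E$ on $\cB$.

Let $Y_S$ be the infinite-dimensional affine space of connections on the trivial bundle over the formal neighbourhood of $S$, with poles bounded by $D$. It projects onto $\fP=\prod_s\fP_s$. We write $O=\prod_sO_s$. By Lemma \ref{LemmaNormal},
\begin{equation}\label{Homog}
Y_S\times_{\fP}O=K_S/H_S.
\end{equation}

\subsection{A Koszul complex}

We need to let $S$ move. Let $\Pi$ be a variety and let $\cS\subset C\times\Pi$ be a relative effective divisor containing all the $\{X_s\}\times\Pi$. We define two flat quasi-coherent sheaves on $\cB\times\Pi$.
\begin{itemize}
\item $\cG_\cS$ is the sheaf of sections of $\fg_E$ over the complement of $\cS$.
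\item $\cL_\cS$ is the sheaf of polynomial functions on the affine space of connections on $E$ over the formal neighbourhood of $\cS$, with poles bounded by $D$. It is filtered by the degree. Through the residue pairing, its associated graded algebra is the symmetric algebra of $\Gamma(\fg_E(*\cS)/\fg_E(-D))$.
\end{itemize}
Both commute with base change in $\Pi$. When $\Pi$ is a point they depend only on the support $S$ of the divisor, and $\cL_S=\CC[Y_S]_E$.

A section $u$ of $\cG_\cS$ defines a function of degree at most one,
\[
\partial u:\ \nabla\longmapsto\Res_{\cS}\,(u,\nabla-\nabla_0).
\]
Here $(\ ,\ )$ is the Killing form and $\nabla_0$ is any connection on $E$ outside $\cS$. Such a $\nabla_0$ exists locally on $\cB\times\Pi$, and the function does not depend on it by the residue theorem. By Serre duality, the functions $\partial u$ vanish exactly on the formal connections which extend to $C$. We form the Koszul complex
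\[
\cK_\cS=\Big(\bigoplus_{i\ge0}\Lambda^i\cG_\cS\otimes\cL_\cS[i],\ \partial\Big),\qquad
\cK_\cS^{\le k}=\bigoplus_{i=0}^k\Lambda^i\cG_\cS\otimes\cL_\cS^{\le k-i}[i].
\]
It contains $\cL_\cS$ as a subcomplex, and we set $\cQ^{\le k}_\cS=\cK_\cS^{\le k}/\cL^{\le k}_\cS$. The complex $[\cG_\cS\to\Gamma(\fg_E(*\cS)/\fg_E(-D))]$ computes the cohomology of $\fg_E(-D)$ along $C$. Hence
\begin{equation}\label{GrK}
\cK_\cS^{\le k}/\cK_\cS^{\le k-1}\simeq\Sym^k\big(R\Gamma(C,\fg_E(-D))[1]\big).
\end{equation}
In particular, enlarging $\cS$ induces a quasi-isomorphism on each $\cK^{\le k}_\cS$.

\begin{lemma}\label{LemmaKoszul}
The complex $\cK_S\otimes_{\CC[\fP]_E}\CC[O]_E$ is a resolution of the direct image of $\cO_M$ under the affine morphism $M\to\cB$.
\end{lemma}

\begin{proof}
Work on a smooth chart $\Spec R\to\cB$ over which $E$ is formally trivialized at $S$. Choose $c\geq0$ such that $H^1(C,\fg_E(cS))=0$ on this chart. Then $\cG'=\Gamma(C,\fg_E(cS))$ is a projective module of rank $(c|S|+1-g)\dim G$. The quotient $\cG_S/\cG'$ is the free module of polar terms of order greater than $c$.

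Lift its monomial basis to $\cG_S$. Each corresponding function $\partial u$ is one Taylor coefficient of the connection of order at least $c$, plus an affine function of the polar parts and of the coefficients of order less than $c$. These equations simply eliminate the coefficients of order at least $c$. What remains is the Koszul complex of $\cG'$ on the smooth variety $\Spec R\times O\times\mathbb A^{c|S|\dim G}$, with zero scheme $M\times_\cB\Spec R$. By Proposition \ref{PropSmooth} and $\dim\cB=(g-1)\dim G$, the codimension of this zero scheme equals the rank of $\cG'$. So the Koszul complex is a resolution.
\end{proof}

\subsection{Contribution of the unstable bundles}

The stack $\cB$ is not quasi-compact, so its cohomology need not commute with the limit $k\to\infty$. We need an estimate which is uniform in $k$.

We use the Harder--Narasimhan stratification, as described in \cite[\S1]{TW}. The stratum $\cB_\lambda$ is the smooth stack of $P_\lambda$-bundles whose Levi bundle is semistable of type $\lambda$. Let $q_\lambda:\cB_\lambda\to Z_\lambda$ be the map to the stack of these Levi bundles. Fix $j$ with $\langle\alpha_j,\lambda\rangle>0$. A multiple of $\gamma_j$ is a central cocharacter of the Levi subgroup. So every quasi-coherent complex on $Z_\lambda\times\Pi$ is graded by the weights of $\gamma_j$, and only the weight zero contributes to its direct image on $\Pi$.

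We say that a complex $\cF$ on $\cB\times\Pi$ has weights at most $w$ along $\cB_\lambda$ if its derived restriction to $\cB_\lambda\times\Pi$ is a finite iterated extension of pull-backs of bounded complexes on $Z_\lambda\times\Pi$ with weights at most $w$.

\begin{lemma}\label{LemmaWeights}
Suppose that $\cF$ has weights at most $w$ along $\cB_\lambda$, where
\[
w<w_\lambda:=\sum_{\alpha>0}\langle\alpha,\gamma_j\rangle\big(\langle\alpha,\lambda\rangle+g-1\big).
\]
Then the local cohomology of $\cF$ along $\cB_\lambda\times\Pi$ has zero direct image on $\Pi$.
\end{lemma}

\begin{proof}
This is the argument of \cite[\S1]{TW}, applied with $\gamma_j$ instead of $\lambda$. The normal bundle of the stratum is $\mathcal N=H^1(C,(\fg/\mathfrak p_\lambda)_E)$. It has weights at most $0$, and $\det\mathcal N$ has weight $-w_\lambda$ by the Riemann--Roch theorem. The local cohomology has an exhaustive filtration whose quotients are shifts of $\cF|_{\cB_\lambda\times\Pi}\otimes\Sym^i\mathcal N\otimes\det\mathcal N$.

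Moreover $Rq_{\lambda*}\cO$ is filtered with associated graded $\Sym\big(R\Gamma(C,(\mathfrak n_\lambda)_E)[1]^\vee\big)$, where $\mathfrak n_\lambda$ is the nilradical of $\mathfrak p_\lambda$. So it has weights at most $0$. By the projection formula, the direct image of each quotient on $Z_\lambda\times\Pi$ has only negative weights.
\end{proof}

For $c\geq0$, a quasi-compact open union of strata will be called \emph{$c$-large} if it contains every $\cB_\lambda$ such that $\langle\alpha_j,\lambda\rangle\le c$ for all $j$. There are only finitely many such $\lambda$, so $c$-large open substacks exist.

\begin{lemma}\label{LemmaLarge}
Let $V$ be a representation of $G^S$ such that
\begin{equation}\label{Window}
|V|_j<\kappa\langle2\rho,\gamma_j\rangle\quad\text{for all }j.
\end{equation}
\begin{enumerate}
\item If $U$ is $\kappa$-large, then $R\Gamma(\cB,\cK_S^{\le k}\otimes V_E)=R\Gamma(U,\cK_S^{\le k}\otimes V_E)$ for every $k$.
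\item If $U_k$ is $(k+\kappa+1)$-large, then the direct images on $\Pi$ of $\cL_\cS^{\le k}\otimes V_E$, $\cK_\cS^{\le k}\otimes V_E$ and $\cQ_\cS^{\le k}\otimes V_E$ can be computed on $U_k\times\Pi$. This holds for all $\Pi$ and $\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to apply Lemma \ref{LemmaWeights} to each stratum outside the given open substack. On such a stratum we filter $\fg$ and $V$ by submodules for $P_\lambda$, with quotients on which the unipotent radical acts trivially.

For the first point, choose $j$ with $\langle\alpha_j,\lambda\rangle>\kappa$ and use \eqref{GrK}. The graded pieces of $\fg_E(-D)$ of positive weight are semistable of slope $\langle\alpha,\lambda\rangle-\deg D>2g-2$. They have no $H^1$, so their contribution to the symmetric algebra in \eqref{GrK} is the \emph{exterior} algebra of their $H^0$. The weights of this algebra are bounded by that of its top power. The other pieces contribute weights at most $0$. Hence, for every $k$, the weights of $\cK_S^{\le k}\otimes V_E$ are at most
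\[
|V|_j+\sum_{\alpha>0}\langle\alpha,\gamma_j\rangle\big(\langle\alpha,\lambda\rangle-\deg D+1-g\big)=|V|_j+w_\lambda-\kappa\langle2\rho,\gamma_j\rangle<w_\lambda.
\]

For the second point, choose $j$ with $\langle\alpha_j,\lambda\rangle>k+\kappa+1$. Each term $\Lambda^i\cG_\cS\otimes\cL_\cS^{\le k-i}\otimes V_E$ involves at most $k$ copies of the adjoint representation. Its weights are therefore at most
\[
k\langle\vartheta,\gamma_j\rangle+|V|_j<(k+\kappa)\langle2\rho,\gamma_j\rangle\le w_\lambda.\qedhere
\]
\end{proof}

\subsection{Cohomology of the local terms}

We use two known results. Teleman \cite{Teleman98,Teleman00} proved that $R\Gamma(\cB,\cO)=\CC$. The theorem of Garland and Lepowsky \cite{GarlandLepowsky} implies that $H^q(z\fg[z],\CC)^G=0$ for $q>0$, so that the rational cohomology $R\Gamma(K_S,\CC)$ equals $\CC$. We deduce the following functorial form of Teleman's theorem.

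\begin{lemma}\label{LemmaTeleman}
For every rational $K_S$-module $N$, the natural map $R\Gamma(K_S,N)\to R\Gamma(\cB,N_E)$ is an isomorphism.
\end{lemma}

\begin{proof}
The codimension of $\cB_\lambda$ tends to infinity with $\lambda$. So, for a fixed $q$, the group $H^q$ of a flat quasi-coherent sheaf on $\cB$ can be computed on a fixed quasi-compact open substack, and it commutes with filtered colimits of such sheaves. It follows that
\[
A^q:=H^q(\widehat\cB_S,\cO)=H^q(\cB,\CC[K_S]_E)
\]
is a rational $K_S$-module. For $x\in S$, the action of $G(\CC[[z_x]])$ extends to an action of the abstract group $G(\CC((z_x)))$, by regluing bundles.

Let $v\in A^q$ be a vector of weight $\nu$ for the torus $T\subset G(\CC[[z_x]])$. It is fixed by a congruence subgroup. For a root $\alpha$ and $i$ large, the vector $\alpha^\vee(z_x^{-i})v$ has weight $\nu$ and is fixed by the root subgroup of $G$ attached to $\alpha$. Therefore $\langle\nu,\alpha^\vee\rangle\ge0$. This holds for all roots, so $\nu=0$ and $G$ acts trivially. The closed normal subgroup of $G(\CC[[z_x]])$ generated by $G$ is the whole group. Thus $K_S$ acts trivially on $A^q$.

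The Hochschild--Serre spectral sequence and the two results quoted above now give $A^q=H^q(\cB,\cO)$. So $A^0=\CC$ and $A^q=0$ for $q>0$. This proves the lemma for direct sums of copies of $\CC[K_S]$, and every rational module has a right resolution by such sums.
\end{proof}

\subsection{Moving the divisor}

\begin{proposition}[Local to global comparison]\label{PropLocGlob}
Let $V$ satisfy \eqref{Window} and let $U$ be $\kappa$-large. Then the natural map
\[
R\Gamma(K_S,\CC[Y_S]\otimes V)\longrightarrow R\Gamma(U,\cK_S\otimes V_E)
\]
is an isomorphism.
\end{proposition}

\begin{proof}
For $\cF\in\{\cL,\cK,\cQ\}$, let $\Phi_k(\cF_\cS)$ be the derived direct image of $\cF_\cS^{\le k}\otimes V_E$ from $\cB\times\Pi$ to $\Pi$, and let $\Phi=\varinjlim_k\Phi_k$. By the second point of Lemma \ref{LemmaLarge}, these complexes are quasi-coherent and commute with base change in $\Pi$. Lemma \ref{LemmaTeleman} and the first point of Lemma \ref{LemmaLarge} give
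\begin{equation}\label{PhiL}
\Phi(\cL_S)=R\Gamma(K_S,\CC[Y_S]\otimes V),\qquad\Phi(\cK_S)=R\Gamma(U,\cK_S\otimes V_E).
\end{equation}
We must therefore prove that $\Phi(\cQ_S)=0$.

Let $\Pi\cong\mathbb P^e$ be a very ample complete linear system on $C$. Let $\cS$ be the sum of $S\times\Pi$ and of the universal divisor. The divisor $\cS$ is ample on $C\times\Pi$, so \textbf{its complement $\mathcal A$ is affine}. Consider the natural maps
\begin{equation}\label{Compare}
\Phi(\cF_S)\otimes\cO_\Pi\longrightarrow\Phi(\cF_\cS).
\end{equation}
For $\cF=\cK$, this is an isomorphism by \eqref{GrK}. For $\cF=\cL$, we check it on geometric fibres, using the first formula of \eqref{PhiL}. In a fibre, $S$ is replaced by a larger finite set. Each new point multiplies the group by $K$ and the module by $\CC[K/G]$, by Lemma \ref{LemmaNormal}. Since $G$ is reductive, $R\Gamma(K,\CC[K/G])=\CC$, and the cohomology is unchanged. It follows that \eqref{Compare} is also an isomorphism for $\cF=\cQ$.

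We tensor with the canonical bundle $\omega_\Pi$ and use $R\Gamma(\Pi,\omega_\Pi)=\CC[-e]$. For all $m$ and $k$, we obtain a commutative square
\begin{equation}\label{Square}
\begin{array}{ccc}
H^m(\Phi_k(\cQ_S))&\longrightarrow&H^{m+e}(U_k\times\Pi,\ \cQ_\cS^{\le k}\otimes V_E\otimes\omega_\Pi)\\[2pt]
\downarrow&&\downarrow\\[2pt]
H^m(\Phi(\cQ_S))&\overset{\sim}{\longrightarrow}&H^{m+e}(\Pi,\ \Phi(\cQ_\cS)\otimes\omega_\Pi).
\end{array}
\end{equation}
Let $c_k$ be the cohomological dimension of $U_k$. It is finite and does not depend on $\Pi$.

Every term of $\cQ_\cS^{\le k}$ sits in a negative degree $-i$ and contains a factor $\Lambda^i\cG_\cS$ with $i\ge1$. By the projection formula, it is a direct summand of the direct image of a quasi-coherent sheaf on $U_k\times(\mathcal A\times_\Pi\dots\times_\Pi\mathcal A)$, with $i$ factors. This remains true after tensoring with $V_E\otimes\omega_\Pi$. The fibre product is an affine variety, and it is affine over $\Pi$. Hence the upper right corner of \eqref{Square} vanishes as soon as $m+e>c_k$.

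Given $m$ and $k$, we may choose a linear system of dimension $e>c_k-m$. The square then shows that the map $H^m(\Phi_k(\cQ_S))\to H^m(\Phi(\cQ_S))$, which does not depend on $\Pi$, is zero. Since this holds for all $k$, we get $H^m(\Phi(\cQ_S))=0$.
\end{proof}

\subsection{Fixing the formal types}

It remains to restrict the polar parts to the orbits. If the leading terms are regular, the orbits are cut out by invariant equations and no new weights appear. The next lemma treats the general case. In it, $G$ may be any connected reductive group.

For a $\ft$-valued polar part $a$ of order at most $r$, let $\fP$ be the space of $\fg$-valued polar parts of order at most $r$, and let $O$ be the $G_r$-orbit of $a$. Let $\Delta(a,r)$ be the convex hull of the $W$-translates of the weights of the $T$-module $\Lambda^\bullet\big(\bigoplus_\alpha\fg_\alpha^{\oplus(r-o_\alpha(a))}\big)$.

\begin{lemma}\label{LemmaOrbit}
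The orbit $O$ is closed in $\fP$. In the bounded derived category of $G_r$-equivariant $\CC[\fP]$-modules, $\CC[O]$ is obtained by shifts, cones and direct summands from modules $\CC[\fP]\otimes V'$, where $V'$ is a representation of $G$ with weights in $\Delta(a,r)$.
\end{lemma}

\begin{proof}
We use induction on $\dim G+r$, the case $r=0$ being trivial. Let $t$ be the coefficient of $z^{-r}dz$ in $a$.

Suppose that $t$ is central, and write $a=tz^{-r}dz+a'$. The polar parts with leading coefficient $t$ form an affine subspace. It is equivariantly isomorphic to the space of polar parts of order at most $r-1$, and $O$ corresponds to the orbit of $a'$. The ring of functions on this subspace has the Koszul resolution $\CC[\fP]\otimes\Lambda^\bullet\fg^*$. The sum of a point of $\Delta(a',r-1)$ and of a weight of $\Lambda^\bullet\fg^*$ lies in $\Delta(a,r)$. The induction hypothesis gives the result.

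Suppose now that the centralizer $L$ of $t$ is a proper subgroup, with Lie algebra $\fl$. Let $\fP_L$ and $O_L$ be the corresponding objects for $L$. Let $Z_G\subset\fP$ be the subscheme where the basic invariants of $\fg$ take the same values on the leading coefficient as on $t$. Define $Z_L\subset\fP_L$ in the same way. Both are cut out by regular sequences of invariant functions \cite{Kostant}.

The map $G\times^L\fl\to\fg$ is \'etale along $G\times^L(t+\mathrm{Nil}(\fl))$. It maps this subscheme isomorphically onto the fibre of $\fg\to\fg/\!/G$ containing $t$. Passing to jets, we get
\begin{equation}\label{Induced}
G_r\times^{L_r}Z_L\cong Z_G,\qquad G_r\times^{L_r}O_L\cong O.
\end{equation}
In particular $O$ is closed.

By induction, $\CC[O_L]$ is generated by modules $\CC[\fP_L]\otimes N$, where $N$ is an irreducible $L$-module with weights in $\Delta(a,r)$. We take the derived tensor product with $\CC[Z_L]$. Since the equations of $Z_L$ vanish on $O_L$, this turns $\CC[O_L]$ into a direct sum of shifts of itself. So $\CC[O_L]$ is generated by the modules $\CC[Z_L]\otimes N$.

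Let $V'$ be the irreducible $G$-module which has the highest weight of $N$ as an extremal weight. Its weights lie in $\Delta(a,r)$, because this set is convex and $W$-invariant. Moreover $N$ is a direct summand of $V'|_L$. Thus $\CC[O_L]$ is generated by the modules $\CC[Z_L]\otimes V'$.

Finally we apply induction from $L_r$ to $G_r$, that is, the direct image under $G_r\times^{L_r}\fP_L\to\fP$. This functor is exact because $G_r/L_r$ is affine. By \eqref{Induced}, $\CC[O]$ is generated by the modules $\CC[Z_G]\otimes V'$. Each of them has a Koszul resolution by sums of copies of $\CC[\fP]\otimes V'$.
\end{proof}

We can now prove Theorem \ref{TheoVanishing}. Let $U$ be $\kappa$-large. By \eqref{Bounded} it contains the image of $M$. For a bounded complex $\mathsf F$ of $\CC[\fP]$-modules, equivariant under $\prod_sG_{r_s}$, there is a natural map
\begin{equation}\label{Functors}
R\Gamma\big(K_S,\ \CC[Y_S]\otimes_{\CC[\fP]}\mathsf F\otimes V\big)\longrightarrow R\Gamma\big(U,\ \cK_S\otimes_{\CC[\fP]_E}\mathsf F_E\otimes V_E\big).
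\end{equation}
Both sides are exact functors of $\mathsf F$, because $\CC[Y_S]$ is free over $\CC[\fP]$. Let $V'$ be a representation of $G^n$ with weights in $\prod_s\Delta(a_s,r_s)$. Then
\[
|V'|_j\le\sum_{s=1}^n\max_{w\in W}\sum_{\alpha>0}\langle\alpha,\gamma_j\rangle\big(r_s-o_\alpha(wa_s)\big)=\kappa\langle2\rho,\gamma_j\rangle-\chi_j.
\]
Since $|V|_j<\chi_j$, the representation $V'\otimes V$ satisfies \eqref{Window}. By Proposition \ref{PropLocGlob}, the map \eqref{Functors} is an isomorphism for $\mathsf F=\CC[\fP]\otimes V'$. By Lemma \ref{LemmaOrbit}, applied at each pole, it is an isomorphism for $\mathsf F=\CC[O]$.

In this case the right-hand side is $R\Gamma(M,V_E)$ by Lemma \ref{LemmaKoszul}. By \eqref{Homog}, the left-hand side is $R\Gamma(K_S,\CC[K_S/H_S]\otimes V)$. It equals $V^{H_S}$ because $H_S$ is reductive. \qed

\section{Proof of Theorem \ref{TheoHodge}}\label{AppHodge}

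\subsection{Reduction to a constructible sheaf}

Let $\cW$ be the derived direct image of $\cV^{\boxtimes p}$ under the projection $M\times C^p\to C^p$. It is a bounded complex of quasi-coherent $\mathcal D$-modules, equivariant under the symmetric group $\mathfrak S_p$. By Proposition \ref{PropSmooth} and the K\"unneth formula,
\[
R\Gamma(C^p,\DR\cW)=R\Gamma\big(M,(T_M[-1])^{\otimes p}\big),
\]
where the de Rham complex starts in degree zero. The invariant part of $(T_M[-1])^{\otimes p}$ is $\Lambda^pT_M[-p]$, and $T_M\cong\Omega^1_M$. Hence
\begin{equation}\label{DRW}
H^q(M,\Omega^p_M)=H^{p+q}(C^p,\DR\cW)^{\mathfrak S_p}.
\end{equation}

Let $\mathbf y\in C^p$, and let $k_x$ be the number of its coordinates which are equal to $x\in C$. Write $\fh_x$ for the Lie algebra of $H_x$. By \eqref{DefV}, the fibre of the flat sheaf $\cV$ at $x$ is the bundle associated with $\fh_x$. So the fibre of $\cV^{\boxtimes p}$ at $\mathbf y$ is a direct summand of $V_E$, where $V=\bigotimes_x\fg^{\otimes k_x}$. We have $|V|_j=p\langle\vartheta,\gamma_j\rangle<\chi_j$. By Theorem \ref{TheoVanishing}, the derived fibre of $\cW$ at $\mathbf y$ is the space
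\[
I_{\mathbf y}=\bigotimes_x\big(\fh_x^{\otimes k_x}\big)^{H_x},
\]
placed in degree zero. The same holds at all geometric points.

Stratify $C^p$ according to the coincidences of the coordinates with each other and with the poles. Along a stratum $\iota:\Sigma\to C^p$, the space $I_{\mathbf y}$ is constant and its elements define horizontal sections. We get a morphism $\cO_\Sigma\otimes I_{\mathbf y}\to L\iota^*\cW$ of complexes of $\mathcal D$-modules. It is an isomorphism, since it is one on geometric fibres. By the localization triangles, $\cW$ is an iterated extension of shifted direct images of trivial connections on the strata. So $\cW$ is regular holonomic.

For regular holonomic complexes, the functor $\Sol=R\mathcal{H}om_{\mathcal D}(-,\cO^{\mathrm{an}})$ commutes with inverse images, and the analytic de Rham complex is $R\mathcal Hom(\Sol(-),\CC)$ \cite[Chapters 4 and 7]{HTT}. Thus $\Sol\cW$ is a constructible sheaf in degree zero, with stalks $I_{\mathbf y}^*$. Let $\mathcal I$ be the $\mathfrak S_p$-invariant part of its direct image on the symmetric power $C^{(p)}$. By \eqref{DRW}, GAGA and Verdier duality,
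\begin{equation}\label{Dual}
H^q(M,\Omega_M^p)^*=H^{p-q}(C^{(p)},\mathcal I).
\end{equation}
The stalk of $\mathcal I$ at the divisor $\sum_xk_x\,x$ is the dual of
\begin{equation}\label{Stalk}
\bigotimes_x\big(\Sym^{k_x}\fh_x\big)^{H_x}.
\end{equation}

\subsection{Identification of the sheaf}

Let $P_1,\dots,P_\ell$ be homogeneous generators of $(\Sym\fg)^G$, viewed as symmetric tensors. The orthogonal projection $\fg\to\fh_s$ makes $(\Sym\fh_s)^{H_s}$ a module over $(\Sym\fg)^G$. By Chevalley's theorems this module is free. We fix a homogeneous basis $\mathsf B_s$ of it. Then
\begin{equation}\label{Harm}
\sum_{b\in\mathsf B_s}x^{\deg b}=\prod_{j=1}^\ell\frac{1-x^{d_j}}{1-x^{d_{s,j}}}.
\end{equation}

Consider the pairs $(\mathbf m,\mathbf b)\in\ZZ_{\geq0}^\ell\times\prod_s\mathsf B_s$ such that $\sum_jd_jm_j+\sum_s\deg b_s=p$. Each pair defines a map $f:\prod_jC^{m_j}\to C^p$. This map repeats each coordinate of $C^{m_j}$ exactly $d_j$ times, and sets $\deg b_s$ further coordinates equal to $X_s$ for each $s$. It induces a finite map
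\[
\varphi_{\mathbf m,\mathbf b}:\prod_jC^{(m_j)}\to C^{(p)},\qquad(D_j)_j\mapsto\sum_jd_jD_j+\sum_s(\deg b_s)X_s.
\]

The tensor $P_j$ defines a horizontal section of $\fg_E^{\otimes d_j}\subset\cV^{\otimes d_j}$ on all of $M\times C$. Its value in the fibre of $\cV^{\otimes d_j}$ at $X_s$ is its projection to $\fh_s^{\otimes d_j}$. The product of these sections and of the $b_s$ is a horizontal section of $f^*\cV^{\boxtimes p}$, invariant under $\prod_j\mathfrak S_{m_j}$. It gives a morphism $\cO\to Lf^*\cW$, hence a morphism $f^{-1}\Sol\cW\to\CC$. Passing to the symmetric powers, we obtain
\begin{equation}\label{Iso}
\mathcal I\longrightarrow\bigoplus_{\mathbf m,\mathbf b}(\varphi_{\mathbf m,\mathbf b})_*\CC.
\end{equation}

The preimages of a divisor $\sum_xk_x\,x$ under all the maps $\varphi_{\mathbf m,\mathbf b}$ correspond to the following choices. At each $x\in C^\circ$ one chooses a monomial of degree $k_x$ in the $P_j$. At each pole $X_s$ one chooses a monomial in the $P_j$ and an element of $\mathsf B_s$, of total degree $k_{X_s}$. The corresponding tensor products form a basis of \eqref{Stalk}, and the stalk of \eqref{Iso} is the evaluation on this basis. So \eqref{Iso} is an isomorphism, and \eqref{Dual} becomes
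\[
H^q(M,\Omega^p_M)\cong\bigoplus_{\mathbf m,\mathbf b}H_{p-q}\Big(\prod_{j=1}^\ell C^{(m_j)},\CC\Big).
\]
By Macdonald's formula \cite{Macdonald},
\[
\sum_{m,i}\dim H_i(C^{(m)},\CC)\,u^my^i=\frac{(1+uy)^{2g}}{(1-u)(1-uy^2)}.
\]
Taking $u=x^{d_j}$ for each $j$ and using \eqref{Harm}, we obtain \eqref{Series}. \qed

\end{document}
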